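\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Pb{\mathbb{P}}
\newcommand\Eb{\mathbb{E}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Gc{\mathcal{G}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Tc{\mathcal{T}}
\newcommand\comp{\mathrm{c}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Bin}{Bin}

\title{Star decompositions with prescribed centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\le k<d/2$ and $s=\lfloor d/(2k)\rfloor$. Fix a vertex set $A$ of the appropriate size. Can the edges of the random $d$-regular graph be split into $k$-stars so that each vertex of $A$ is the center of $s+1$ stars and every other vertex is the center of $s$? Harangi showed that the answer is asymptotically almost surely yes when $k<d/2-1$.

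We find the limiting probability for all $d$ and $k$. It is $1$ unless $d=2k+1$, in which case it is $\sqrt{2/3}$. The proof rests on a sharp criterion for the random regular graph to have an orientation with prescribed out-degrees. For large $d$ we also locate, with an additive error of $d^{-c}$, the threshold in $k$ up to which all sets $A$ work simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gc_{N,d}$ be a uniformly chosen simple $d$-regular graph on $[N]=\{1,\dots,N\}$. The degree $d$ is fixed, and an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $N\to\infty$. A \emph{$k$-star decomposition} partitions the edge set into copies of $K_{1,k}$. Whenever we discuss one, $N$ runs through the integers with $2k\mid Nd$.

Delcourt and Postle \cite{DP} found such decompositions in $\Gc_{N,d}$ for $(d,k)=(4,3)$. The range $k>d/2$, which is tied to the independence ratio, was explored further in \cite{DGILP,H1}. Our subject is the range $k\le d/2$. Here Delcourt, Greenhill, Isaev, Lidick\'y and Postle \cite{DGILP} obtained a.a.s.\ existence for odd $k$ from a theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} on modulo orientations. Hasanvand \cite{Has} extended the latter theorem to even $k$ and added bounds on the out-degrees. Bare existence for every $k\le d/2$ can be deduced from his results, but they do not let us choose how many stars each vertex receives.

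If $2k\mid d$, an Eulerian orientation gives every vertex $d/(2k)$ stars. So we assume that
\begin{equation}\label{eq:par}
k\ge2,\qquad d=2sk+r,\qquad s\ge1,\qquad 0<r<2k,\qquad\text{and put }\be=\frac r{2k}.
\end{equation}
Call a set $A$ of $\be N$ vertices \emph{feasible} if there is a $k$-star decomposition with $s+1$ stars centered at each vertex of $A$ and $s$ stars centered at each other vertex. Harangi \cite[Theorem~1.1]{H} proved that any set given in advance is a.a.s.\ feasible if $k<d/2-1$. His first moment bound breaks down for $d=2k+1$ and $d=2k+2$. We settle the whole range, and the two missing cases turn out to have different answers.

\begin{theorem}\label{thm:given}
Assume \eqref{eq:par}. For any given sets $A=A_N\subset[N]$ of size $\be N$,
\[
\lim_{N\to\infty}\Pb\big(A\text{ is feasible in }\Gc_{N,d}\big)=
\begin{cases}1&\text{if }d\ne2k+1,\\ \sqrt{2/3}&\text{if }d=2k+1.\end{cases}
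\]
If $d=2k+1$, then a.a.s.\ $A$ is feasible if and only if no component of $\Gc_{N,d}[A]$ has more edges than vertices.
\end{theorem}

Harangi also proved that a.a.s.\ \emph{all} sets of size $\be N$ are feasible when $k<d/2-2.6\log d$. He gave no result in the opposite direction. Let $\rho=\rho(d)$ be the positive solution of
\[
\Big(\log2-\frac12\Big)\rho=\log\frac{ed}{\rho},\qquad\text{so that}\qquad
\rho=\frac{\log d-\log\log d+O(1)}{\log2-1/2}.
\]

\begin{theorem}\label{thm:every}
There are absolute constants $c>0$ and $d_0$ such that the following hold under \eqref{eq:par} for $d\ge d_0$.
\begin{enumerate}[(i)]
\item If $d-2k\ge\rho+d^{-c}$, then a.a.s.\ every set of size $\be N$ is feasible in $\Gc_{N,d}$.
\item If $d-2k\le\rho-d^{-c}$, then a.a.s.\ some set of size $\be N$ is not feasible in $\Gc_{N,d}$.
\end{enumerate}
\end{theorem}

Part (i) comes from evaluating Harangi's sufficient condition accurately. The new content is (ii), which shows that this condition is essentially necessary. The two parts decide every $k$ unless $\rho(d)$ is within $d^{-c}$ of an integer. Since $\rho'(d)$ is of order $1/d$, such degrees have density zero, and for each of them at most one $k$ is undecided. We do not determine the threshold for these degrees or for small $d$.

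Theorem~\ref{thm:given} is derived from a result about arbitrary out-degree sequences. For a probability distribution $\mu$ on $\{0,\dots,d\}$ define
\[
\Phi_\mu(q)=\sum_j\mu_j\,\Eb\big(\Bin(d,q)-j\big)^+-\frac d2q^2\qquad(0\le q\le1).
\]
If $\mu$ has mean $d/2$, then $\Phi_\mu(0)=\Phi_\mu(1)=0$.

\begin{theorem}\label{thm:orient}
Let $d\ge4$. Let $f=f_N\colon[N]\to\{1,\dots,d-1\}$ be given functions with $\sum_vf(v)=Nd/2$ whose empirical distributions converge to $\mu$.
\begin{enumerate}[(i)]
\item If $\Phi_\mu<0$ on $(0,1)$ and $\mu_1,\mu_{d-1}<1/(d-1)$, then a.a.s.\ $\Gc_{N,d}$ has an orientation in which each vertex $v$ has out-degree $f(v)$.
\item If $\Phi_\mu(q)>0$ for some $q$, then a.a.s.\ it has no such orientation.
\end{enumerate}
\end{theorem}

Near $0$ we have $\Phi_\mu(q)=\binom d2\big(\mu_1-\frac1{d-1}\big)q^2+O(q^3)$, and near $1$ there is a similar expansion with $\mu_{d-1}$. So the theorem omits only borderline distributions, and stars with $d=2k+1$ give one of these. Orientations with out-degrees in $\{p,d-p\}$ were recently studied in \cite{GIL,Jaf}. There the vertices of each kind may be chosen after the graph is seen, which is a different problem.

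\subsection*{Proof method}
As in \cite{H}, we must exclude vertex sets that span more edges than their total prescribed out-degree. Instead of counting these sets, we compute the largest excess up to $o(N)$. The resulting formula belongs to the theory of degree-constrained subgraphs developed in \cite{Lel,LLM}, and we give a short direct proof. The main new step is to apply the formula to a random perturbation of the out-degrees. This shows that a violating set or its complement has size $o(N)$. Small sets are then handled by contracting the components formed by the vertices of out-degree (or in-degree) one. For $d=2k+1$ these components are exactly critical, and $\sqrt{2/3}$ arises as it does in the critical Erd\H os--R\'enyi graph \cite{JKLP}. Theorem~\ref{thm:every}(ii) is proved by a truncated second moment argument. No computer calculations are needed beyond those in the results of \cite{H} quoted for Theorem~\ref{thm:every}(i).

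\subsection*{Notations}
We write $U^\comp$ for the complement of a vertex set $U$, $e[U]$ for the number of edges inside $U$, and $e[U,U^\comp]$ for the number of edges leaving it. The number of neighbors of $v$ in $U$ is $e[v,U]$, and $f(U)=\sum_{v\in U}f(v)$. A component is \emph{complex} if it has more edges than vertices. Logarithms are natural, $h(x)=-x\log x$, and $H(x)=h(x)+h(1-x)$. Implied constants may depend on $d$, except in Sections~\ref{sec:F} and~\ref{sec:dense}.

\subsection*{Organization of the paper}
Section~\ref{sec:det} contains two deterministic lemmas. Section~\ref{sec:sub} studies the possible violating sets in random regular graphs, and Section~\ref{sec:proofs} deduces the three theorems. The longer computations are collected in Section~\ref{sec:tech}.

\section{Orientations and violating sets}\label{sec:det}

Let $G$ be a $d$-regular graph on $[N]$. For $f\colon[N]\to\{0,\dots,d\}$ put
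\[
\ex_f(U)=e[U]-f(U),\qquad \Delta(G,f)=\max_{U\subseteq[N]}\ex_f(U)\ge0 .
\]
We say that $U$ \emph{violates} $f$ if $\ex_f(U)>0$.

\begin{lemma}\label{lem:hakimi}
Suppose that $G$ is simple and $f([N])=Nd/2$.
\begin{enumerate}[(i)]
\item $G$ has an orientation with out-degrees $f$ if and only if no set violates $f$.
\item $U$ violates $f$ if and only if $U^\comp$ violates $d-f$.
\item If $U$ is a minimal set violating $f$, then $e[v,U]\ge f(v)+1$ for all $v\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Hakimi's theorem \cite{Hak}; see also \cite[Lemma~2.1]{H}. For (ii), both $e[U^\comp]-e[U]$ and $(d-f)(U^\comp)-f(U)$ equal $\frac d2(|U^\comp|-|U|)$. For (iii), deleting $v$ from $U$ lowers the excess by $e[v,U]-f(v)$.
\end{proof}

Directing each star away from its center, we see that $A$ is feasible exactly when there is an orientation with out-degrees
\begin{equation}\label{eq:fA}
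f_A=(s+1)k\ \text{ on }A,\qquad f_A=sk\ \text{ on }A^\comp .
\end{equation}

The next lemma shows that a violating set with a large boundary creates a large excess once $f$ is perturbed.

\begin{lemma}\label{lem:perturb}
Let $G$ be simple, $1\le f\le d-1$ and $0<\eta<1$. Independently for each vertex, let $\xi(v)$ be $f(v)$, $d$ or $0$ with probabilities $1-\eta$, $\eta f(v)/d$ and $\eta(1-f(v)/d)$, respectively. Then every set $U$ violating $f$ satisfies
\[
e[U,U^\comp]\le\frac{d}{2\eta(1-\eta)}\,\Eb\,\Delta(G,\xi).
\]
\end{lemma}

\begin{proof}
Put $y_v=1-f(v)/d$. Form $U'$ from $U$ by adding all vertices with $\xi=0$ and removing all those with $\xi=d$. Vertices belong to $U'$ independently, with probabilities $(1-\eta)\mathbf 1_U(v)+\eta y_v$. Hence
\[
\Eb\,\xi(U')=(1-\eta)f(U),\qquad
\Eb\,e[U']\ge(1-\eta)^2e[U]+\eta(1-\eta)\sum_vy_v\,e[v,U].
\]
Since $\sum_{u\in U}dy_u=2e[U]+e[U,U^\comp]-f(U)$, we have
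\[
\sum_vy_v\,e[v,U]-e[U]=\ex_f(U)+\sum_{uv:\,u\in U,\,v\notin U}(1+y_v-y_u),
\]
where the last sum is over edges and each of its terms is at least $2/d$. Therefore
\[
\Eb\,\Delta(G,\xi)\ge\Eb\ex_\xi(U')\ge(1-\eta)\Big((1+\eta)\ex_f(U)+\frac{2\eta}d\,e[U,U^\comp]\Big).\qedhere
\]
\end{proof}

\section{Subgraphs of random regular graphs}\label{sec:sub}

We mostly work with the configuration model $\Gb_{N,d}$, the multigraph given by a uniform pairing of $Nd$ half-edges, $d$ at each vertex. It is simple with probability bounded away from $0$, and conditioned on being simple it is $\Gc_{N,d}$ \cite{Wor}. Thus a.a.s.\ statements pass from $\Gb_{N,d}$ to $\Gc_{N,d}$.

\subsection{Large sets}

The limit in the next proposition is a special case of the formulas in \cite{Lel,LLM}. Our proof interpolates one edge at a time, in the spirit of \cite{BGT,Sal}. The quadratic penalty in it is suggested by the Hamilton--Jacobi approach to mean-field models \cite{Mou}.

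\begin{proposition}\label{prop:excess}
Uniformly over all $f\colon[N]\to\{0,\dots,d\}$, with $\mu$ the empirical distribution of $f$,
\[
\Eb\,\Delta(\Gb_{N,d},f)=N\max_{0\le q\le1}\Phi_\mu(q)+O(N^{3/4}\log N).
\]
Moreover, $\Delta(\Gb_{N,d},f)$ has variance $O(N)$.
\end{proposition}

\begin{proof}
Order the half-edges uniformly at random. For $2m+j\le Nd$, pair the first $2m$ of them consecutively and \emph{mark} the last $j$. The other $R=Nd-2m-j$ half-edges are \emph{free}. Let
\[
\Delta_{m,j}=\max_U\big(e[U]+\#\{\text{marks at vertices of }U\}-f(U)\big),\qquad u(m,j)=\Eb\,\Delta_{m,j}.
\]
A transposition in the ordering changes $\Delta_{m,j}$ by at most $2$. By Azuma's inequality its variance is $O(N)$, which includes the last assertion.

The function being maximized is supermodular, so there is a largest maximizer $U^*$. It is also integer valued. So a new mark raises the maximum (by $1$) exactly when it lies in $U^*$, and a new edge does so exactly when both its ends lie in $U^*$. In either case $U^*$ remains a maximizer. Let $X=X_{m,j}$ be the proportion of the free half-edges that lie in $U^*$. Whenever the terms are defined,
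\begin{gather}
u(m,j+1)-u(m,j)=\Eb X,\qquad \Eb X_{m,j+1}\ge\Eb X_{m,j},\label{eq:mark}\\
u(m+1,j)-u(m,j)=\Eb X^2-\frac{\Eb X(1-X)}{R-1}.\label{eq:edge}
\end{gather}
Let $L=\lceil N^{3/4}\rceil$. If $R\ge L$, then testing with $U^*$ shows that, given the current edges and marks, $\Delta_{m,j+L}-\Delta_{m,j}$ has expectation at least $LX$. Taking $L^2$ norms and using the variance bound, we get
\begin{equation}\label{eq:L2}
L\,(\Eb X^2)^{1/2}\le u(m,j+L)-u(m,j)+O(\sqrt N).
\end{equation}

Put $T_m=Nd-2m$ and
\[
g(m)=\max_{0\le j\le T_m}\Big(u(m,j)-\frac{j^2}{2T_m}\Big).
\]
For $m=0$ the maximum over $U$ splits over the vertices. The number of marks at a vertex is within total variation distance $O(1/N)$ of $\Bin(d,j/(Nd))$. Hence $g(0)=N\max\Phi_\mu+O(1)$. If $L\le T_m\le L+2$, then $g(m)=\Eb\,\Delta(\Gb_{N,d},f)+O(L)$. By summing over $m$, it therefore suffices to show that, for $T_{m+1}\ge L$,
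\begin{equation}\label{eq:step}
|g(m+1)-g(m)|=O\big(L/T_m+\sqrt N/L\big).
\end{equation}

\textbf{Upper bound.} Let $j$ attain $g(m+1)$, and put $T=T_{m+1}$ and $q=j/T$. We claim that
\[
u(m+1,j)-u(m,j)\le q^2+O\big(L/T+\sqrt N/L\big).
\]
If $j>T-L$, this holds because the left side is at most $1$. Otherwise maximality gives $u(m+1,j+L)-u(m+1,j)\le Lq+L^2/(2T)$. Replacing $m+1$ by $m$ changes the left side by at most $1$, so the claim follows from \eqref{eq:L2} and \eqref{eq:edge}. Since $j^2/(2T)-j^2/(2(T+2))=q^2+O(1/T)$, we obtain the required upper bound on $g(m+1)-g(m)$.

\textbf{Lower bound.} Now let $j$ attain $g(m)$, and put $T=T_m$, $q=j/T$ and $R=T-j$. If $R\ge1$, then $\Eb X_{m,j}\ge q-1/(2T)$. This is trivial for $j=0$, and otherwise it follows from \eqref{eq:mark} by comparing $j$ with $j-1$. In particular, $\Eb(1-X)\le(R+1/2)/T$.

If $R\ge2$, then \eqref{eq:edge} gives $u(m+1,j)-u(m,j)\ge q^2-O(1/T)$, while the penalty grows by $q^2+O(1/T)$. If $R=0$, joining two marks into an edge lowers $u$ by at most $1$ and lowers the penalty by exactly $1$. If $R=1$, then by \eqref{eq:mark} we can first mark the free half-edge at a net cost of $O(1/T)$ and then argue as for $R=0$. In all cases $g(m+1)\ge g(m)-O(1/T)$, which proves \eqref{eq:step}.
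\end{proof}

\begin{corollary}\label{cor:large}
Let $f$ and $\mu$ be as in Theorem~\ref{thm:orient}, with $\Phi_\mu<0$ on $(0,1)$. There is a sequence $\eps_N\to0$ such that a.a.s.\ every set $U$ violating $f$ in $\Gc_{N,d}$ has $\min(|U|,|U^\comp|)\le\eps_NN$.
\end{corollary}

\begin{proof}
Fix $\eta<1/2$ and take $\xi$ as in Lemma~\ref{lem:perturb}, independently of the graph. Its empirical distribution tends in probability to $(1-\eta)\mu+\frac\eta2(\de_0+\de_d)$. Let $Y$ be the largest value of $e[U,U^\comp]$ over violating sets, with $Y=0$ if there are none. Lemma~\ref{lem:perturb} and Proposition~\ref{prop:excess} give
\[
\limsup_{N\to\infty}\frac{\Eb Y}N\le\frac C\eta\,\max_{q}\Big((1-\eta)\Phi_\mu(q)+\eta\,\frac d2\,q(1-q)\Big),
\]
where $C$ depends only on $d$. Given $\de>0$, the expression in brackets is negative on $[\de,1-\de]$ once $\eta$ is small, and it is at most $\eta d\de/2$ elsewhere. Thus $\Eb Y=o(N)$. By \cite{Bol}, there is a constant $c'>0$ such that a.a.s.\ $e[U,U^\comp]\ge c'\min(|U|,|U^\comp|)$ for all $U$. Markov's inequality completes the proof.
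\end{proof}

\subsection{Small sets}

In the next two lemmas $d\ge4$, $0\le\de<1$ is fixed, and $A\subset[N]$ is a given set with $|A|\le(1-\de)N/(d-1)$. We put
\[
(a,\ell)=(4/7,\,3)\ \text{ if }\de>0,\qquad (a,\ell)=(5/7,\,4)\ \text{ if }\de=0 .
\]
In both cases $1/2<a<1$ and $\ell(1-a)\ge8/7$.

\begin{lemma}\label{lem:comp}
The components $Q$ of $\Gb_{N,d}[A]$ satisfy $\Eb\sum_Q|Q|^{1/a}=O(N)$. The expected number of vertices in components that are not trees is $o(N^a)$. If $\de>0$, then a.a.s.\ no component is complex.
\end{lemma}

\begin{proof}
Explore the component $Q(v)$ of a vertex $v\in A$. The unpaired half-edges at the vertices of $A$ reached so far are \emph{active}, and each step reveals the partner of one of them. Suppose that after $t$ steps $n_t$ vertices have been reached and some half-edge is active. Then $t<dn_t$, so the next step finds a new vertex of $A$ with probability
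\[
\frac{d(|A|-n_t)}{dN-2t-1}\le\frac{|A|}N\le\frac{1-\de}{d-1}.
\]
Such a step increases the number of active half-edges by $d-2$, and any other step decreases it by at least $1$. This number is therefore dominated by a random walk started at $d$, with steps $d-2$ and $-1$ and drift $-\de$. So the duration $\tau$ of the exploration satisfies $\Pb(\tau>t)=O(t^{-1/2})$, and it has an exponential tail if $\de>0$. As $|Q(v)|\le\tau+1$ and $\sum_Q|Q|^{1/a}=\sum_{v\in A}|Q(v)|^{1/a-1}$, the first claim follows.

A cycle is closed only when two active half-edges are paired. The expected number of active half-edges never exceeds $d$. Hence, for $t\le N$, the probability that $Q(v)$ is not a tree is at most $\Pb(\tau>t)+O(t/N)$. The second claim follows with $t\approx N^{2/3}$ if $\de=0$, and with $t\approx\log^2N$ if $\de>0$. In the latter case $\Pb(\tau>t)=o(1/N)$, and two cycles are closed in the first $t$ steps with probability $O(t^4/N^2)$. A union bound over $v$ gives the last claim.
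\end{proof}

\begin{lemma}\label{lem:small}
Let $\eps_N\to0$. A.a.s.\ the following holds in $\Gb_{N,d}$. If $|U|\le\eps_NN$ and, in the subgraph induced by $U$, all vertices of $U\cap A$ have degree at least $2$ and all other vertices have degree at least $\ell$, then $U\subseteq A$.
\end{lemma}

\begin{proof}
Condition on the pairs inside $A$. Let $A_0$ be the union of the components of $\Gb_{N,d}[A]$ that are not trees. By Lemma~\ref{lem:comp} it is enough to treat, for each constant $K$, the case where $|A_0|\le N^a$ and the $i$th largest tree component has at most $(KN/i)^a$ vertices for every $i$. Constants $C$ below depend only on $d$ and $K$.

The remaining half-edges of $A$ are sent by a uniform injection to half-edges of $A^\comp$. At least $dN/3\ge4N/3$ half-edges are left over, and they are paired uniformly. Thus any $j=o(N)$ specified pairs, none inside $A$, are all present with probability at most $N^{-j}$.

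Suppose that $U$ satisfies the degree conditions and that $W=U\setminus A$ has size $w=xN\ge1$. Let $j_1$ be the number of edges between $W$ and $U\cap A$, and let $j_2=e[W]$. Then $j_1+2j_2\ge\ell w$. Let $\Tc$ be the family of tree components meeting $U$, and let $t=|\Tc|$. For $Q\in\Tc$, the forest on $U\cap Q$ has degree sum at most $2|U\cap Q|-2$, so it sends at least two edges to $W$. We designate two such edges for each $Q$. In particular, $2t\le j_1\le dw$.

We bound the expected number of these structures for given $w,t,j_1,j_2$. There are at most $(e/x)^w$ choices for $W$. Since $2a>1$,
\[
x^{2at}\sum_{|\Tc|=t}\prod_{Q\in\Tc}|Q|^2\le\prod_{i\ge1}\Big(1+\Big(\frac{Kw}i\Big)^{2a}\Big)
\le\exp\Big(Kw\int_0^\infty\log(1+y^{-2a})\,dy\Big)\le C^w .
\]
So the choice of $\Tc$ and of the designated edges, together with the probability of these edges, contributes at most
\[
\sum_{|\Tc|=t}\prod_{Q\in\Tc}\Big(\frac{d|Q|\cdot dw}N\Big)^2\le C^wx^{2t(1-a)} .
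\]
For each of the other edges choose a starting half-edge in $W$, and record whether the edge goes to $A$ or to $W$. This can be done in at most $3^{dw}$ ways. The set $A_0$ and the trees of $\Tc$ have at most $CN^aw^{1-a}=CNx^{1-a}$ vertices in total. So each of the $j_1-2t$ further edges to $A$ contributes a factor $Cx^{1-a}$. Each edge inside $W$ contributes $dx\le dx^{2(1-a)}$. The product of all these factors is at most
\[
C^wx^{-w+(1-a)(j_1+2j_2)}\le\big(Cx^{1/7}\big)^w .
\]
There are $O(w^3)$ choices of $t,j_1,j_2$, and the sum over $1\le w\le\eps_NN$ tends to $0$.
\end{proof}

\subsection{Critical and dense subgraphs}

We need two more facts, which are proved in Section~\ref{sec:tech}.

\begin{proposition}\label{prop:critical}
Let $d\ge4$ and let $A\subset[N]$ be a given set of size $N/(d-1)$. The probability that $\Gc_{N,d}[A]$ has no complex component tends to $\sqrt{2/3}$.
\end{proposition}

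\begin{proposition}\label{prop:dense}
There are absolute constants $0<c<1$ and $d_0$ such that, for $d\ge d_0$ and $0<r\le\rho-d^{-c}$, a.a.s.\ $\Gb_{N,d}$ contains a set $U$ with $|U|\le rN/d$ and $e[U]>r|U|$.
\end{proposition}

\section{Orientations and star decompositions of random regular graphs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Part (ii) follows from Proposition~\ref{prop:excess}, Chebyshev's inequality and Lemma~\ref{lem:hakimi}(i).

For (i), Corollary~\ref{cor:large} and Lemma~\ref{lem:hakimi} show that a.a.s.\ the following is true:
\begin{equation}\label{eq:reduce}
\parbox{0.82\textwidth}{if the orientation does not exist, then there is a minimal set $U$ violating $f$, or a minimal set $U$ violating $d-f$, with $|U|\le\eps_NN$.}
\end{equation}
Consider the first possibility, and let $A=f^{-1}(1)$. Since $\mu_1<1/(d-1)$, Lemmas~\ref{lem:comp} and~\ref{lem:small} apply with some $\de>0$. By Lemma~\ref{lem:hakimi}(iii), $U$ satisfies the degree conditions of Lemma~\ref{lem:small} with $\ell=3$, so a.a.s.\ $U\subseteq A$. But then $e[U]>|U|$, and $\Gc_{N,d}[A]$ has a complex component. A.a.s.\ this does not happen. The second possibility is excluded in the same way, using $\mu_{d-1}<1/(d-1)$.
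\end{proof}

To apply this to stars we use the following inequality, proved in Section~\ref{sec:Phi}.

\begin{lemma}\label{lem:Phi}
Assume \eqref{eq:par} and let $\mu=(1-\be)\de_{sk}+\be\de_{(s+1)k}$. Then $\Phi_\mu<0$ on $(0,1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:given}]
The function $f=f_A$ in \eqref{eq:fA} has the distribution $\mu$ of Lemma~\ref{lem:Phi}. We have $sk\ge2$ and $d-(s+1)k=(s-1)k+r\ge1$, and the last inequality is an equality only for $d=2k+1$. So if $d\ne2k+1$, then $\mu_1=\mu_{d-1}=0$, and Theorem~\ref{thm:orient}(i) applies.

Let $d=2k+1$, so that $|A|=N/(d-1)$. By Lemma~\ref{lem:Phi} and Corollary~\ref{cor:large}, \eqref{eq:reduce} still holds a.a.s. Since $f\ge2$, Lemma~\ref{lem:small}, applied with the empty set in place of $A$, shows that a.a.s.\ no small set violates $f$.

The function $d-f$ equals $1$ on $A$ and $k+1\ge3$ elsewhere. So a small minimal set violating $d-f$ satisfies the degree conditions of Lemma~\ref{lem:small} with $\de=0$ and $\ell=4$. A.a.s.\ every such set lies in $A$, and its existence then forces a complex component of $\Gc_{N,d}[A]$. Conversely, any complex component of $\Gc_{N,d}[A]$ violates $d-f$. This proves the last statement of the theorem, and Proposition~\ref{prop:critical} gives the limit.
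\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Take $c$ from Proposition~\ref{prop:dense} and let $d$ be large. In case (ii) we have $s=1$ and $r=d-2k$. The set $U$ of Proposition~\ref{prop:dense} has at most $rN/d\le\be N$ vertices. For any $A\supseteq U$ of size $\be N$, the function $d-f_A$ equals $r$ on $U$. Hence $U$ violates $d-f_A$, and $A$ is not feasible.

For (i), the range $d-2k>5.2\log d$ is covered by \cite[Theorem~1.1]{H}, as quoted in the introduction. Otherwise $s=1$, $r=d-2k$ and $\be=r/(d-r)$. In this case \cite[Theorem~4.1]{H} states that a.a.s.\ all sets of size $\be N$ are feasible provided that
\[
d\,F(\be,2r/d)+H(\be)<0,
\]
where $F$ is defined in \eqref{eq:F} below. Since $2r/d=(2-2r/d)\be$, the expansion \eqref{eq:Fexp} shows that the left side equals
\[
\be\Big(\log\frac{ed}r-\Big(\log2-\frac12\Big)r+O\Big(\frac{\log^2d}d\Big)\Big),
\]
with an absolute implied constant. This is negative when $r\ge\rho+d^{-c}$.
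\end{proof}

\section{Technical computations}\label{sec:tech}

\subsection{The sign of $\Phi_\mu$}\label{sec:Phi}

We prove Lemma~\ref{lem:Phi}. If $B\sim\Bin(d,q)$, then $\Eb B(B-1)=d(d-1)q^2$. Hence
\[
\Phi_\mu(q)=\sum_{i=0}^d\binom diq^i(1-q)^{d-i}c_i,\qquad
c_i=\sum_j\mu_j(i-j)^+-\frac{i(i-1)}{2(d-1)} .
\]
We have $c_2<0$, so it suffices to show that $c_i\le0$ for all $i$. This is clear for $i\le sk$. For $i\ge(s+1)k$,
\[
c_i=i-\frac d2-\frac{i(i-1)}{2(d-1)}=-\frac{(d-i)(d-i-1)}{2(d-1)}\le0 .
\]
For $sk<i<(s+1)k$, put
\[
y=(1-\be)(d-1)\ge2k-r,\qquad \sigma=2sk-y-1=r(s-1)+(r-1)\be .
\]
Then
\[
2(d-1)c_i=2y(i-sk)-i(i-1)=-(i-y)(i-y-1)-y\sigma\le\tfrac14-y\sigma .
\]
If $s\ge2$, then $y\sigma\ge1$. If $s=1$ and $r\ge2$, then $y\sigma\ge(2k-r)r/(2k)\ge3/4$. Finally, if $s=r=1$, then $\sigma=0$ and $y=2k-1$ is an integer, so $(i-y)(i-y-1)\ge0$. \qed

\subsection{The critical probability}

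We prove Proposition~\ref{prop:critical}, first for the configuration model. The calculation follows the one for the Erd\H os--R\'enyi graph in \cite{JKLP}.

Let $\Ec$ be the event that $\Gb_{N,d}[A]$ has no complex component. Put $n=|A|$, $b=d-2$ and $y_0=d/(2d-2)$. The variable $e[A]$ has mean $y_0n+O(1)$ and variance $O(n)$. So we may condition on $e[A]=m=y_0n+\nu$ with $|\nu|\le n^{0.6}$, and all estimates below are uniform in $\nu$. The pairs inside $A$ are then uniform among $(dn)!/((dn-2m)!\,m!\,2^m)$ partial pairings.

\textbf{An exact formula.} We use exponential generating functions in which $z$ marks vertices, each with $d$ labeled half-edges. Trees rooted at an unpaired half-edge are counted by $T=dz(1+T)^{d-1}$. Subtracting edge-rooted trees from vertex-rooted ones, unrooted trees are counted by
\[
V=z(1+T)^d-\frac{T^2}2=\frac Td\Big(1-\frac{bT}2\Big).
\]
A vertex of a cycle, with its two ordered cycle half-edges and its pendant trees, is counted by $\Lambda=d(d-1)z(1+T)^{d-2}$. So sets of unicyclic components are counted by $\exp\sum_{j\ge1}\Lambda^j/(2j)=(1-\Lambda)^{-1/2}$. Note that $1-\Lambda=(1-bT)/(1+T)$ and $dz/z=(1-\Lambda)\,dT/T$.

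On $\Ec$ there are exactly $n-m$ tree components. By Cauchy's formula, the number of favorable partial pairings is
\[
\frac{n!}{(n-m)!}[z^n]\frac{V^{n-m}}{\sqrt{1-\Lambda}}
=\frac{n!\,d^m}{(n-m)!}[T^m]\Big(1-\frac{bT}2\Big)^{n-m}(1+T)^{(d-1)n-1/2}\sqrt{1-bT}.
\]
Substituting $w=bT$ gives $\Pb(\Ec\mid e[A]=m)=PJ$, where
\begin{align*}
P&=\frac{n!\,m!\,(dn-2m)!}{(n-m)!\,(dn)!}\cdot\frac{(4db)^m}{2^n}\Big(\frac{d-1}b\Big)^{(d-1)n-1/2},\\
J&=[w^m]\,(2-w)^{n-m}\Big(\frac{b+w}{b+1}\Big)^{(b+1)n-1/2}\sqrt{1-w}.
\end{align*}

\textbf{The factor $P$.} By Stirling's formula, $P\sim\frac{\sqrt{2\pi dbn}}{d-1}\,e^{n\chi(m/n)}$, where
\[
\chi(y)=h(1-y)-h(y)-h(d-2y)+h(d)+y\log(4db)-\log2+(d-1)\log\frac{d-1}b .
\]
Here $\chi'(y)=\log\big(4db\,y(1-y)/(d-2y)^2\big)$. Substituting $1-y_0=b/(2d-2)$ and $d-2y_0=db/(d-1)$ shows that $\chi$, $\chi'$ and $\chi''$ all vanish at $y_0$. Thus $n\chi(m/n)=O(|\nu|^3/n^2)=o(1)$.

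\textbf{The factor $J$.} Put
\[
\phi(w)=(1-y_0)\log(2-w)+(b+1)\log\frac{b+w}{b+1}-y_0\log w .
\]
Differentiation at $w=1$ gives
\[
\phi(e^{-t})=\kappa t^3+O(t^4),\qquad \kappa=\frac{db}{3(d-1)^2}.
\]
We integrate over the circle $w=\exp(-\zeta n^{-1/3})$, where $\zeta=1+i\tau$ and $|\tau|\le\pi n^{1/3}$:
\[
J=\frac{n^{-1/3}}{2\pi}\int e^{n\phi(w)}\big(w(2-w)\big)^{-\nu}\sqrt{\frac{(b+1)(1-w)}{b+w}}\;d\tau .
\]
For fixed $\tau$, the integrand multiplied by $n^{1/6}$ tends to $e^{\kappa\zeta^3}\zeta^{1/2}$.

To dominate it, write $\varrho=|w|$. On this circle, the derivative of $\operatorname{Re}\phi$ with respect to $\cos(\arg w)$ is
\[
b\varrho\Big(\frac{b+1}{|b+w|^2}-\frac1{(b+1)|2-w|^2}\Big)\ge\frac{b\varrho}{b+1}\Big(1-\frac1{(2-\varrho)^2}\Big),
\]
and the right side is of order $n^{-1/3}$. Hence $n\operatorname{Re}\phi(w)\le O(1)-c'\tau^2$ for a constant $c'>0$. Also $w(2-w)=1-(1-w)^2$ is bounded away from $0$, so $\nu\log|w(2-w)|=o(1)\cdot(1+\tau^2)$. Dominated convergence now applies. The substitution $t=\kappa\zeta^3$ and Hankel's integral for $1/\Gamma(1/2)$ give
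\[
\sqrt n\,J\to\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\kappa\zeta^3}\zeta^{1/2}\,d\zeta=\frac1{3\sqrt{\pi\kappa}}=\frac{d-1}{\sqrt{3\pi db}} .
\]
Therefore $PJ\to\sqrt{2/3}$, and so $\Pb(\Ec)\to\sqrt{2/3}$.

\textbf{Conditioning on simplicity.} Let $Z$ count the loops and the pairs of parallel edges of $\Gb_{N,d}$. Its $j$th factorial moment tends to $((d^2-1)/4)^j$, and the families that are not vertex-disjoint contribute $o(1)$ to it \cite{Wor}. Fix a family $S$ of $j$ vertex-disjoint potential loops and double edges. We claim that, uniformly in $S$,
\begin{equation}\label{eq:indep}
\Pb(\Ec\mid S\text{ is present})=\Pb(\Ec)+o(1).
\end{equation}
The conditioned pairing is obtained from the unconditioned one by switchings. For each pair $\{p,p'\}$ of $S$ in turn, if it is absent, we replace the present pairs $\{p,o\},\{p',o'\}$ by $\{p,p'\},\{o,o'\}$.

Before switching, reveal all edges at the vertices of $S$, and then repeatedly all edges at the vertices of $A$ that are reached. This process converges to the exploration of critical site percolation clusters on disjoint $d$-regular trees, and these clusters are almost surely finite. So a.a.s.\ the revealed edges form a forest in which the vertices of $S$ lie in different trees. The switchings turn this forest into a graph with at most one cycle in each component, and they do not affect the unrevealed components of $\Gb_{N,d}[A]$. This proves \eqref{eq:indep}.

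Consequently the factorial moments of $Z$ have the same limits after conditioning on $\Ec$. By the method of moments, $\Pb(Z=0\mid\Ec)$ and $\Pb(Z=0)$ have the same positive limit. Hence $\Pb(\Ec\mid Z=0)\to\sqrt{2/3}$. \qed

\subsection{Estimating the edge count of one set}\label{sec:F}

From now on implied constants are absolute. Let $|U|=xN$. Counting pairings as in the proof of \cite[Lemma~3.1]{H} and using Stirling's formula, each possible value $txNd/2$ of $e[U]$ has probability $(Nd)^{O(1)}e^{NdF(x,t)}$, where
\begin{equation}\label{eq:F}
F(x,t)=\tfrac12h(tx)+h\big((1-t)x\big)+\tfrac12h\big(1-(2-t)x\big)-H(x).
\end{equation}
Put $\psi(\theta)=\theta\log\theta-\theta+1$. For $t=\theta x$, consider the symmetric $2\times2$ probability table with marginals $p_1=x$, $p_2=1-x$ and entry $p_{11}=\theta x^2$. Then
\[
-2F=\sum_{i,j}p_ip_j\,\psi\Big(\frac{p_{ij}}{p_ip_j}\Big).
\]
Each $p_{ij}$ differs from $p_ip_j$ by $\pm(\theta-1)x^2$, and $\psi(1+y)=O(y^2)$. So, uniformly for $1\le\theta\le3$ and small $x$,
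\begin{equation}\label{eq:Fexp}
F(x,\theta x)=-\tfrac12x^2\psi(\theta)+O(x^3).
\end{equation}

\subsection{Dense sets}\label{sec:dense}

We prove Proposition~\ref{prop:dense}. We count dense sets all of whose subsets have roughly the expected number of edges. This flatness truncation comes from \cite{BBSV,GZ}. The use of concentration to amplify an exponentially small second moment bound goes back to Frieze \cite{Fri}.

Let $d$ be large and $\eps=d^{-c}$, with $c$ to be chosen at the end. We always take $N$ large in terms of $d$. Put
\begin{gather*}
n=\Big\lceil\frac{(\rho-\eps)N}d\Big\rceil,\qquad x=\frac nN,\qquad \la=\frac{dx}2,\qquad \omega=\frac{\la^2}d,\\
M=\Big\lfloor\Big(2\la+\frac\eps5\Big)n\Big\rfloor,\qquad \theta=\frac M{\la n},\qquad I=\la\psi(\theta).
\end{gather*}
Then $\la$ is of order $\log d$ and $2\le\theta\le2.01$. Since $\psi'=\log$ and $\frac15\log2.01<\log2-\frac12$, the definition of $\rho$ gives
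\begin{equation}\label{eq:I}
0.38\la\le I\le\log\frac{ed}\rho\le\log\frac ex .
\end{equation}
By Section~\ref{sec:F}, each $n$-set $U$ satisfies $\Pb(e[U]=M)=e^{-n(I+O(\omega))}$.

\textbf{Flat sets.} Call an $n$-set $U$ \emph{flat} if $e[U]=M$ and every $S\subseteq U$, of size $\al n$ say, satisfies
\[
e[S]\le\al^2M+nD(\al),\qquad D(\al)=\frac\la{10}\,\al(1-\al)+C\big(H(\al)+\omega\big).
\]
Here $C$ is a large absolute constant. Given $e[U]=M$, the edges inside $U$ arise by sampling $2M$ of its $dn$ half-edges without replacement. Every outcome is at most $e^{O(M^2/(dn))}=e^{O(\omega n)}$ times as likely as it is under sampling with replacement. In the latter model $e[S]\sim\Bin(M,\al^2)$. For $\zeta=1/50$ this binomial variable satisfies
\[
\log\Eb\,e^{\zeta(e[S]-\al^2M)}\le\zeta^2M\al^2(1-\al^2)\le\zeta\,\frac{\la n}{10}\,\al(1-\al).
\]
So a given $S$ breaks the condition with probability at most $\exp\big(O(\omega n)-\zeta Cn(H(\al)+\omega)\big)$. There are at most $e^{nH(\al)}$ sets of size $\al n$. For large $C$, a union bound shows that $U$ is flat with conditional probability at least $1/2$. Thus
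\begin{equation}\label{eq:flat}
\Pb(U\text{ is flat})\ge e^{-n(I+O(\omega))}.
\end{equation}

\textbf{Two sets.} Condition on the pairs inside a flat set $U$. Let $U'$ be an $n$-set such that $S=U\cap U'$ has size $\al n$, and put $Y=e[U']-e[S]$. This variable counts the pairs present among at most $d^2n^2(1-\al^2)/2$ candidates, none of which is inside $U$. As in the proof of Lemma~\ref{lem:small}, any $j$ candidates are all present with probability at most $(dN-3dn)^{-j}$. Hence
\[
\Eb\,\theta^Y=\sum_j(\theta-1)^j\,\Eb\binom Yj\le\exp\big((\theta-1)\la n(1-\al^2)+O(\omega n)\big).
\]
If $U'$ is flat, then $Y\ge(1-\al^2)M-nD(\al)$. Markov's inequality and $\log\theta<1$ give
\begin{equation}\label{eq:two}
\Pb(U'\text{ is flat}\mid U\text{ is flat})\le\exp\big(n\big[-(1-\al^2)I+D(\al)+O(\omega)\big]\big).
\end{equation}
The proportion of $n$-sets $U'$ with $|U\cap U'|=j=\al n$ is at most $\binom nj^2\big/\binom Nj$. Using $\binom Nj\ge(N-n)^j/j!$, Stirling's formula and \eqref{eq:I}, this is at most
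\begin{equation}\label{eq:overlap}
e^{n(2H(\al)+O(\omega))}(x/e)^{j}\le\exp\big(n\big[2H(\al)-\al I+O(\omega)\big]\big).
\end{equation}

Let $Z$ be the number of flat sets. Combining \eqref{eq:flat}--\eqref{eq:overlap} with $I-\la/10\ge\la/4$, we obtain
\[
\frac{\Eb Z^2}{(\Eb Z)^2}\le\exp\Big(n\max_{0\le\al\le1}\Big[(C+2)H(\al)-\frac\la4\,\al(1-\al)+O(\omega)\Big]\Big).
\]
By symmetry we may take $\al\le1/2$. Then the first two terms add up to at most
\[
\al\Big((C+2)\log\frac e\al-\frac\la8\Big)\le(C+2)\,e^{-\la/(8C+16)}.
\]
It follows that $\Pb(Z>0)\ge\exp(-d^{-c_1}n)$ for an absolute constant $c_1\in(0,1)$.

\textbf{Concentration.} Let $W=\max_{|U|=n}e[U]$, viewed as a function of a uniform ordering of the half-edges, which are paired consecutively. A transposition changes $W$ by at most $2$. For an integer $j$, the inequality $W\ge j$ can be certified by $2j$ entries of the ordering. For such functions, McDiarmid's version of Talagrand's inequality \cite[Theorem~1.1]{McD} states that
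\[
\Pb(|W-W_0|\ge t)\le4\exp\Big(-\frac{t^2}{C'(W_0+t)}\Big),
\]
where $W_0$ is a median and $C'$ is absolute. Since $\Pb(W\ge M)\ge\exp(-d^{-c_1}n)$, we get $W_0\ge M-O\big(n\sqrt{\la d^{-c_1}}\big)$. With $c=c_1/3$ the error is at most $\eps n/20$ for large $d$. A second application of the inequality shows that a.a.s.
\[
W\ge(2\la+\eps/10)n .
\]

Finally, let $0<r\le\rho-\eps$ and $n'=\lfloor rN/d\rfloor\le n$. Choose a uniform $n'$-subset of a set attaining $W$. Its expected number of edges is at least
\[
\Big(2\la+\frac\eps{10}\Big)\frac{n'(n'-1)}{n-1}=\Big(1+\frac\eps{20\la}+o(1)\Big)rn'>rn'.
\]
Some subset therefore has the required properties. \qed

\end{document}
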